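# Ordered corrugation in the dc-driven precessional regime of domain walls

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically how an extended ferromagnetic domain wall, driven above Walker breakdown by a constant field, loses its flatness in the Slonczewski $u$–$\phi$ model. Simulations have described a direct transition, at a critical field $h_c$, between a flat wall and a rough chaotic one. We prove that for weak Gilbert damping $\alpha$ the state born at $h_c$ is ordered. It is a subharmonic standing wave whose amplitude grows continuously as $(h_c-h)^{1/2}$. It is stable on arbitrarily long walls when its wavenumber lies in a narrow band, and we compute both edges of that band. We also prove that at weak damping the flat wall is unstable exactly for $1<h<h_c$, and obtain three terms of the expansion of $h_c$. For every damping, we bound $h_c$ on both sides and show that the longest waves always decay.

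## I. INTRODUCTION

Above the Walker field, the internal magnetization of a domain wall (DW) precesses and its velocity oscillates [1]. Slonczewski argued that an extended wall should then corrugate wherever its differential mobility is negative [2]. Khodenkov identified zones of parametric excitation of flexural waves by the precession, and numerically found sustained oscillations that change the mean velocity [3]. Flexural modes were later linked to measured velocity anomalies [4].

Pusiol, Lecomte, Bustingorry and Kolton computed the Floquet stability diagram of the flat wall numerically [5]. They found an instability for $1<h<h_c$ in Walker units, with $h_c\sim\alpha^{-2}$. From simulations, they concluded that long walls are rough and chaotic all the way up to $h_c$. This picture has since been extended to the Dzyaloshinskii–Moriya interaction [6] and to alternating fields [7]. In Ref. [7], a periodically corrugated phase appears under ac drive, while the dc phase diagram contains only flat and rough phases. None of Refs. [5–7] analyzes the bifurcation at $h_c$.

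The outcome of that bifurcation is not obvious. The precessing wall has two neutral long-wave modes, its position and its precession phase, and a phase gradient makes a pattern drift. In the Nikolaevskiy equation, a similar drift destabilizes every periodic pattern at onset [8], although modified versions of that equation admit stable patterns [9].

In this work, we determine the threshold and the bifurcation rigorously for weak damping. Our main result, Theorem 3, is that a constant field alone sustains a stable periodic corrugation, free of Bloch lines, on arbitrarily long walls. Roughness is therefore not a necessary consequence of the instability.

## II. MODELS AND METHODS

### A. $u$–$\phi$ model

We use the dimensionless model of Refs. [2,5] for the position $u$ and internal angle $\phi$, with periodic boundary conditions. In terms of $\tau=t/2$, where $t$ is the time of Ref. [5],

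$$
\begin{aligned}
u_\tau&=\alpha^2h+\sin2\phi+\alpha u_{xx}-\phi_{xx},\\
\phi_\tau&=\alpha h-\alpha\sin2\phi+u_{xx}+\alpha\phi_{xx}.
\end{aligned}\tag{1}
$$

Growth rates refer to $\tau$. The mean velocity is $v=\langle\partial_tu\rangle$, and the roughness $w^2$ is the time-averaged spatial variance of $u$. We write $k=\kappa^2$ for a squared wavenumber.

For $h>1$, the flat wall $\phi_1(\tau)$ precesses at the mean rate $\Omega=\alpha\sqrt{h^2-1}$. It advances by $\pi$ in a time $T=\pi/\Omega$.

### B. Harmonic reduction

Let $F=\sin2\phi$. A component of $F$ with time dependence $e^{p\tau}$ and squared wavenumber $K$ produces in Eq. (1) the response $\phi=-\chi F$, where

$$
\chi(p,K)=\frac12\sum_\pm\frac{1\pm i\alpha}{K\pm i(p+\alpha K)}.\tag{2}
$$

The response of $u$ is the same sum, with the terms multiplied by $\pm i$, acting on $F$.

We look for solutions

$$
\phi=\vartheta-\frac\pi4+\psi(y,\vartheta),\qquad u=2v\tau+U(y,\vartheta),
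$$

with $y=\kappa x$ and $\vartheta=W\tau$. Here $\psi$ and $U$ are real, even in $y$, of zero mean, and contain only harmonics $e^{i(jy+n\vartheta)}$ with $j+n$ even. Then $F=-\cos(2\vartheta+2\psi)$, and Eq. (1) becomes

$$
\psi+\chi F=0,\qquad \alpha h=W+\alpha\langle F\rangle,\qquad 2v=\alpha^2h+\langle F\rangle.\tag{3}
$$

The operator $\chi$ multiplies the harmonic $(j,n)\ne(0,0)$ by $\chi(inW,j^2k)$, and the mean by zero.

Perturbations have the Floquet–Bloch form

$$
\varphi=e^{\lambda\tau+iqx}\sum_{j+n\ \rm even}\varphi_{jn}e^{i(jy+n\vartheta)}.\tag{4}
$$

For them, $\chi$ is evaluated at $p=\lambda+inW$ and $K=(j\kappa+q)^2$.

Introduce the parameters

$$
\Gamma=\alpha W,\qquad \delta=k-W,\qquad \xi=2\kappa q.
$$

The denominators in Eq. (2) are then

$$
\Gamma\Big[\frac{j^2\mp n}{\alpha}\pm ij^2\Big]+(1\pm i\alpha)(j^2\delta+j\xi+q^2)\pm i\lambda,
$$

where $q^2=\alpha\xi^2/[4(\Gamma+\alpha\delta)]$. In a fixed small complex neighborhood of $(\Gamma,\delta,\lambda,\xi)=(\frac12,0,0,0)$, their moduli exceed a constant times $|j^2\mp n|/\alpha+j^2$. Hence $\chi=\chi^0+O(\alpha)$, uniformly in that neighborhood and in $(j,n)$. The limit $\chi^0$ vanishes except on the resonant harmonics:

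$$
\chi^0_{j,\pm j^2}=\frac1{2[j^2\delta+j\xi\pm i(j^2\Gamma+\lambda)]},\qquad j\ne0.\tag{5}
$$

By "$\alpha=0$" we mean the problem with $\chi$ replaced by $\chi^0$.

We work in the Banach algebra of absolutely summable Fourier series, with weight $1+|j|+|n|$ for $\psi$. Solutions are smooth because $\chi=O[(j^2+|n|)^{-1}]$ at fixed $\alpha$.

The linearization of the first of Eqs. (3) is $\mathcal L=1+\chi G$, with $G=2\sin(2\vartheta+2\psi)$. At $\alpha=0$, $\psi=0$ and the center of the neighborhood, $\mathcal L$ is block triangular. Its diagonal blocks are the identity, except that they annihilate $e^{\pm iy}\cos\vartheta$ and double $e^{\pm iy}\sin\vartheta$.

The analytic implicit function theorem therefore eliminates all components except $e^{\pm iy}\cos\vartheta$, on a neighborhood independent of $\alpha$. The resulting reduced functions are analytic and lie within $O(\alpha)$ of their values at $\alpha=0$. By Cauchy's estimates, **each of their Taylor coefficients equals its $\alpha=0$ value up to $O(\alpha)$**. This is a Lyapunov–Schmidt reduction of the kind used for roll stability in Ref. [10].

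## III. LINEAR STABILITY OF FLAT DOMAIN WALLS

A Fourier mode $(Q,\Phi)$ of the perturbation of $(u,\phi)$ obeys [5]

$$
\begin{aligned}
Q_\tau&=-\alpha kQ+(k+2\cos2\phi_1)\Phi,\\
\Phi_\tau&=-kQ-\alpha(k+2\cos2\phi_1)\Phi.
\end{aligned}\tag{6}
$$

Put $\bar\alpha=\sqrt{1+\alpha^2}$ and $e^\ell=(h-\sin2\phi_1)/\sqrt{h^2-1}$. The flat-wall equation gives $\ell_\tau=-2\alpha\cos2\phi_1$. With a suitable origin of time, it also gives

$$
e^{-\ell}=\frac{h+\cos2\Omega\tau}{\sqrt{h^2-1}},\qquad\langle e^\ell\rangle=1.
$$

The vector $\mathbf X=e^{\alpha k\tau}(\alpha Q+\Phi,\ \bar\alpha e^{-\ell}\Phi)$ then satisfies

$$
\mathbf X_\tau=kJH\mathbf X,\qquad
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
H=\frac1\alpha\begin{pmatrix}\bar\alpha e^{-\ell}&-1\\-1&\bar\alpha e^{\ell}\end{pmatrix}.\tag{7}
$$

The matrix $H$ is positive, has unit determinant, and does not depend on $k$. Define

$$
R^2=\det\langle H\rangle=1+\frac{1+\alpha^2}{\alpha^2}\Big(\frac h{\sqrt{h^2-1}}-1\Big).
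$$

**Theorem 1 (any damping).** *Let $\alpha>0$ and $h>1$.*

*(a) Every mode with $0<k<\Omega/(2R)$ decays at exactly the rate $\alpha k$. As $k\to0$, the Floquet exponents are $(-\alpha\pm iR)k+O(k^2)$.*

*(b) Every mode $k>0$ decays if $R^4<1+\alpha^2$.*

*(c) Some mode grows if*

$$
R>1+\frac{2\alpha}\pi\Big[1+\ln_+\Big(\frac{2\bar\alpha R}{\pi\alpha^2}\ln\frac{h+1}{h-1}\Big)\Big],\tag{8}
$$

*where $\ln_+=\max(\ln,0)$.*

Condition (b) holds at large $h$, and (c) holds near $h=1$. The supremum $h_c$ of the unstable fields is thus finite and larger than one for every damping. Part (a) shows that the long-wave growth suggested by negative mobility does not occur at any field.

**Theorem 2 (weak damping).** *For sufficiently small $\alpha$, some mode grows at every $1<h<h_c$, and all modes $k>0$ decay for $h>h_c$. At $h_c$, all decay except one, $k=\kappa_c^2$, which has a simple multiplier $-1$. Moreover,*

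$$
h_c=\frac1{2\alpha^2}+\frac5{32}+\frac{3793}{4608}\alpha^2+O(\alpha^4),\qquad
\kappa_c^2=\frac1{2\alpha}-\frac{7\alpha}{32}+O(\alpha^3).\tag{9}
$$

Both theorems are proved in Appendix A. The leading term of $h_c$ is the elementary balance suggested by the resonance picture of Ref. [3]: a gain $\frac12$ at $k\simeq\Omega$ against a loss $\alpha k$. At $\alpha=0.27$, the three terms give $h_c\simeq7.075$, to be compared with the numerical value $7.08$ reported in Ref. [7].

## IV. RESULTS

We parametrize the field and the wavenumber by

$$
h=h_c(1-\varepsilon),\qquad \kappa^2=\kappa_c^2(1-\varrho\,\varepsilon).
$$

**Theorem 3 (ordered corrugation).** *Let $I\subset\mathbb R$ be compact and contain neither $23/32$ nor $1$. There is $\alpha_0>0$, and for each $0<\alpha<\alpha_0$ an $\varepsilon_0>0$, such that the following holds for $0<\varepsilon<\varepsilon_0$ and $\varrho\in I$.*

*(a) Equation (1) has a standing-wave solution of wavenumber $\kappa$. Its departure from a flat wall is $A\cos\kappa x\,(\sin W\tau,\ \cos W\tau)+O(\alpha A)$ in $(u,\phi)$, with*

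$$
A^2=\Big[\frac{32}9+O(\alpha)\Big]\varepsilon,\qquad
w^2=\Big[\frac89+O(\alpha)\Big]\varepsilon,\qquad
v-v(h_c)=\Big[\frac7{36}+O(\alpha)\Big]\varepsilon.\tag{10}
$$

*(b) If*

$$
\frac{23}{32}<\varrho<1,\tag{11}
$$

*every Floquet–Bloch perturbation decays, apart from the three translations in $u$, $x$ and $t$. The wave is nonlinearly asymptotically stable, up to these translations, on every periodic wall whose length is a multiple of $2\pi/\kappa$.*

*(c) If $\varrho>1$ or $\varrho<23/32$, the wave is unstable on all sufficiently long such walls.*

At a fixed field in this range, every sufficiently long wall admits a wavenumber satisfying Eq. (11). It therefore has an attractor whose roughness stays bounded as its length diverges. Along this wall $\phi$ varies only by $O(\sqrt\varepsilon)$, so there are no Bloch lines.

### A. Standing waves

Let $A$ be the coefficient of $\cos y\cos\vartheta$ in $\psi$. Section II B reduces the first of Eqs. (3) to one scalar equation, which is odd in $A$ by the shift $y\to y+\pi$.

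At $\alpha=0$ we have $\psi=\mathrm{Re}\sum_{j\ge1}a_je^{ij^2\vartheta}\cos jy$, where

$$
j^2(\Gamma-i\delta)a_j=2i\langle Fe^{-ij^2\vartheta}\cos jy\rangle,
$$

$$
F=-\cos2\vartheta+2\psi\sin2\vartheta+2\psi^2\cos2\vartheta-\tfrac43\psi^3\sin2\vartheta+\cdots.
$$

At linear order, $(\Gamma-i\delta)a_1=\bar a_1/2$. Hence $\Gamma^2+\delta^2=\frac14$ and $a_1\simeq A(1+i\delta)$.

At $\delta=0$ and second order, the average in the $j=2$ equation is $A^2/16$, so $a_2=iA^2/16$. The real part of the $j=1$ equation is then

$$
\Gamma A=2\langle F\sin\vartheta\cos y\rangle=\frac A2-\frac{A^3}8-\frac{A^3}{64}+O(A^5).
$$

The first cubic term comes from $\psi^3$. The second comes from the resonant harmonic $a_2$. Therefore

$$
\Gamma=\tfrac12-\delta^2-gA^2+\cdots,\qquad g=\tfrac9{64},\qquad\langle F\rangle=\tfrac14A^2+\cdots,\tag{12}
$$

and $U=A\cos y\sin\vartheta+\cdots$.

For small $\alpha>0$, the implicit function theorem gives an analytic branch $\Gamma(A^2,\delta)$. At $A=0$ the solution is the flat wall with $\Omega=W$, and $\Gamma(0,\delta)$ is its marginal stability curve. The maximum $\Gamma_c$ of this curve, at $\delta_c=O(\alpha)$, is the critical point of Theorem 2.

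Set $\eta=\delta-\delta_c$, and use Eq. (3) together with $k=\Gamma/\alpha+\delta$. To first order in $(A^2,\eta)$,

$$
\varepsilon=[2g+O(\alpha)]A^2,\qquad k-\kappa_c^2=\eta-\frac{g+O(\alpha)}\alpha A^2.
$$

This map is locally invertible, which gives a wave for each $(\varepsilon,\varrho)$. Equation (10) follows from $w^2\simeq A^2/4$ and $2v=\alpha^2h+\langle F\rangle$. Higher orders in $\varepsilon$ are absorbed in $O(\alpha)\varepsilon$ by decreasing $\varepsilon_0$. This proves (a), and also gives

$$
\frac{\alpha\eta}{8g^2A^2}=m+O(\alpha),\qquad m\equiv\frac89(1-\varrho).\tag{13}
$$

### B. Stability of the corrugated wall

Four modes are slow near $h_c$: the position, the precession phase, and the amplitude and spatial phase of the corrugation. Appendix B shows that all other modes decay, and that the four slow exponents are the roots of a real quartic.

Rescale $\lambda=2g'A^2\Lambda$ and $d\,\xi^2=2g'A^2z$, with constants $g'=g+O(\alpha)$ and $d=1+O(\alpha)$ defined there. The quartic becomes $\Lambda^4+P_3\Lambda^3+P_2\Lambda^2+P_1\Lambda+P_0$, where

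$$
\begin{aligned}
P_3&=(1+2z)[1+O(\alpha)],\\
P_2&=z(1+z)[1+O(\alpha)],\\
P_1&=z\big[2m+\tfrac32\alpha^2z^2+O(\alpha)(1+\alpha^2z^2)\big],\\
P_0&=z^2\big[m+\tfrac14\alpha^2z^2+O(\alpha)(1+\alpha^2z^2)\big].
\end{aligned}\tag{14}
$$

The errors are uniform in $z$, including $z\to0$.

By the Routh–Hurwitz criterion, all roots have negative real part if and only if all $P_i$ are positive and $\mathcal H=P_1P_2P_3-P_1^2-P_0P_3^2>0$. Equation (14) gives

$$
\frac{\mathcal H}{z^2}=m(1+2z-4m)+2\alpha^2z^4+O(\alpha)(1+z^2+\alpha^2z^4).\tag{15}
$$

Suppose that $0<m<\frac14$, which is Eq. (11). All $P_i$ are positive for $z>0$. The explicit terms in Eq. (15) exceed a positive constant times $1+z+\alpha^2z^4$. They dominate the error because the weighted arithmetic–geometric mean inequality gives

$$
\alpha z^2\le\alpha^{1/3}(z+\alpha^2z^4).
$$

Every perturbation with $q\ne0$ therefore decays.

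At $q=0$ one root is $\Lambda\simeq-1$. The three translations account for the other three slow modes.

On a finite wall, consider the period map after subtracting the uniform advances of $u$ and $\phi$. It has a three-dimensional manifold of fixed points. Its multiplier $1$ has algebraic multiplicity three, and the rest of its spectrum lies strictly inside the unit circle. For a semilinear parabolic system, such a manifold attracts all nearby solutions exponentially [11]. This proves (b).

If $m<0$, then $P_0<0$ at small $z$, and there is a positive real root. If $m>\frac14$, then $\mathcal H<0$ at small $z$, and there is a root with positive real part. In either case an open interval of $q$ is unstable, and it contains an allowed wavenumber on every sufficiently long wall. This proves (c). ∎

The two edges have a simple interpretation. A phase gradient makes the corrugation drift, and compressing the corrugation changes the precession rate. The two effects combine into a sound-like mode with

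$$
\Lambda\simeq\pm i\sqrt{2mz}-\tfrac14(1-4m)z .
$$

Its stiffness changes sign at $m=0$, and its damping at $m=\frac14$.

## V. CONCLUSIONS

At weak damping, the flat precessing wall bifurcates continuously at $h_c$ into an ordered standing wave that is stable at all length scales. This state is absent from the dc phase diagrams of Refs. [5,7]. By Eq. (10), it has a negative differential mobility $dv/dh\simeq-7\alpha^2/18$, compared with $+\alpha^2/2$ for the flat wall just above $h_c$.

The state is easy to miss in simulations. Its band of stable wavenumbers has width proportional to $\varepsilon$, while the flat wall amplifies a band of width proportional to $\sqrt\varepsilon$. The critical wavenumber $\kappa_c$ itself, which has $\varrho=0$, lies outside the stable band. A direct test is to seed a single mode with $\varrho\simeq0.85$.

These results concern Eq. (1), not the full micromagnetic equations. The constants $\alpha_0$ and $\varepsilon_0$ are not explicit, so we do not establish the ordered state at $\alpha=0.27$. We also do not exclude a coexisting chaotic attractor, nor address its roughening exponents.

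## APPENDIX A: FLAT WALL

### 1. Proof of Theorem 1

The monodromy matrix of Eq. (7) has unit determinant. Let $e^{\gamma(k)T}$ be its spectral radius, so that the physical growth rate is $\gamma-\alpha k$. A constant real change of basis $B$ with $\det B=1$ replaces $H$ by $B^THB$.

**(a)** We use the classical rotation argument for canonical systems [12]. Choose the basis in which $\langle H\rangle$ is $R$ times the identity. Every real solution rotates monotonically, with angular speed below $k\,\mathrm{tr}H$. In one period it turns by an angle in $(0,2kRT)$.

If $k<\Omega/(2R)$, this angle is less than $\pi$. The monodromy then has no real eigenvector, so $\gamma=0$. For small complex $k$, the monodromy is $1+kTJ\langle H\rangle+O(k^2)$, with exponents $\pm iRk+O(k^2)$.

**(b)** Choose the basis in which $H|_{\ell=0}$ is the identity. Since $\cosh\ell\le h/\sqrt{h^2-1}$,

$$
\tfrac12\mathrm{tr}H=\frac{\bar\alpha^2\cosh\ell-1}{\alpha^2}\le R^2.
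$$

The symmetric part of $JH$ has eigenvalues $\pm[(\mathrm{tr}H/2)^2-1]^{1/2}$. Hence $\gamma\le k\sqrt{R^4-1}<\alpha k$.

**(c)** The vector $e^{\alpha k\tau-\ell/2}(Q,\Phi)$ evolves with the matrix

$$
kJ+\cos2\phi_1\begin{pmatrix}\alpha&2\\0&-\alpha\end{pmatrix}.
$$

Bounding its Hermitian part gives, for complex $k$,

$$
\gamma\le|\mathrm{Im}\,k|+\gamma_*,\qquad
\gamma_*=\bar\alpha\langle|\cos2\phi_1|\rangle=\frac{\bar\alpha}{\alpha T}\ln\frac{h+1}{h-1}.\tag{A1}
$$

The function $\gamma$ is even in $k$ because $H$ is even in $\tau$. It is subharmonic, being the logarithm of the spectral radius of an analytic matrix [13]. In the upper half-plane, $\gamma-\mathrm{Im}\,k$ is bounded above, so it is at most the Poisson integral of its boundary values.

Evaluate this inequality at $k=i\omega$, divide by $\omega$, and let $\omega\downarrow0$. By (a),

$$
R\le1+\frac2\pi\int_0^\infty\frac{\gamma(k)}{k^2}\,dk .
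$$

This is a one-sided form of the sum rules of periodic spectral theory.

If no mode grows, then $\gamma\le\min(\alpha k,\gamma_*)$, and $\gamma=0$ below $\Omega/(2R)$. The integral is then at most $\alpha[1+\ln_+(2R\gamma_*/\alpha\Omega)]$, which contradicts Eq. (8). ∎

### 2. The instability interval

Fix any $\Omega_0$. For $\Omega\le\Omega_0$ and small $\alpha$, the quantity $R-1$ is bounded away from zero. Also $\ln\frac{h+1}{h-1}\le2\ln(2R^2)$, so the right side of Eq. (8) is $1+O[\alpha\ln(R/\alpha)]$. These fields are therefore unstable. Fields with $\alpha^2h\ge2$ are stable by Theorem 1(b).

For the remaining fields, let $\nu=k/\Omega$ and $f=1+h^{-1}\cos2\vartheta$, with $\vartheta=\Omega\tau$. The first component of Eq. (7) obeys

$$
(fX')'+\nu^2fX+\frac\nu\alpha f'X=0.
$$

A real multiplier corresponds to $X=\sum X_ne^{p_n\vartheta}$, where $p_n=\beta+in$, $\beta$ is real, and all $n$ have the same parity. The growth rate is $\Omega(\beta-\alpha\nu)$, and

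$$
\Delta_nX_n+C_n^-X_{n-2}+C_n^+X_{n+2}=0,\tag{A2}
$$

$$
\Delta_n=p_n^2+\nu^2,\qquad
C_n^\mp=\frac{p_np_{n\mp2}+\nu^2\pm2i\nu/\alpha}{2h}.
$$

Put $\epsilon_h=1/(\alpha h)$, which is small when $\Omega_0$ is large. Since $\alpha\le2\epsilon_h$, we have $C_n^\pm=O(\epsilon_h+\epsilon_h^2n^2)$ for bounded $\nu$ and $\beta$.

For odd $n$, $|\nu-1|<\frac14$ and small $\beta$, the components $|n|\ge3$ can be eliminated by diagonal dominance. A solution exists exactly when

$$
|\Delta_1+\Sigma_1|=|C_1^-|,\qquad
\Sigma_n=-\frac{C_n^+C_{n+2}^-}{\Delta_{n+2}+\Sigma_{n+2}},\tag{A3}
$$

and $\Sigma_1=O(\epsilon_h^2)$. At $\nu=1$ this has a root $\beta=\epsilon_h/2+O(\epsilon_h^2)$. The root exceeds $\alpha$ if $\alpha^2h\le0.4$ and $\Omega_0$ is large enough, so those fields are unstable too.

It remains to treat $0.4\le\alpha^2h\le2$, where $\epsilon_h=O(\alpha)$. A marginal mode has $\gamma=\alpha k>0$, hence real multipliers and $\beta=\alpha\nu$. Theorem 1(a) and Eq. (A1) confine it to $\frac13\le\nu\le\text{const}$.

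Call $n$ resonant if $\big||n|-\nu\big|<\frac14$. The ratios $|C_n^\pm/\Delta_n|$ are $O(\alpha)$ for nonresonant $n$. They are $O(1)$ for resonant $n$, because $|\Delta_n|\ge2|n|\alpha\nu$.

Two resonant indices are neighbors in Eq. (A2) only if they are $\pm1$. In every other case, iterating Eq. (A2) twice gives $\sup|X_n|\le O(\alpha)\sup|X_n|$, so $X=0$. All marginal modes thus satisfy Eq. (A3), which forces $\nu=1+O(\alpha)$.

Write $\bar\alpha^2\nu^2=1+2\alpha\sigma$. At $\beta=\alpha\nu$,

$$
\frac{|\Delta_1+\Sigma_1|^2-|C_1^-|^2}{4\alpha^2}=\sigma^2+1-\frac1{(2\alpha^2h)^2}+O(\alpha).
$$

The error is also $O(\alpha)$ after two derivatives in $(\sigma,\alpha^2h)$ on bounded sets. The expression is therefore strictly convex in $\sigma$ and increasing in $h$. Its minimum over $\sigma$ vanishes at a single field.

- Below that field the expression is negative for some $\sigma$. Increasing $\beta$ to a large multiple of $\alpha$ makes it positive, so there is a growing mode.
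- Above that field there is no marginal mode. All modes decay, by continuity from small $k$.
- At that field there is exactly one marginal $k$. All other modes decay, by continuity from small and large $k$.

The marginal multiplier is $-1$ because $n$ is odd. It is simple because the product of the two multipliers is $e^{-2\alpha kT}$.

### 3. Expansion of the threshold

With $S=\bar\alpha^2\nu^2$ and $\beta=\alpha\nu$, Eq. (A3) reads

$$
|S-1+2i\beta+\Sigma_1|=\frac\nu{\alpha h}\Big[1+\alpha^2\bar\alpha^2\frac{(1+S)^2}{4S}\Big]^{1/2},
$$

$$
\Sigma_n=\frac{\nu^2}{\alpha^2h^2}\,
\frac{1+\frac{\alpha^2}{4\nu^2}[S-n(n+2)+2i(n+1)\beta]^2}{(n+2)^2-S-2i(n+2)\beta-\Sigma_{n+2}}.
$$

Real parts are even in $\alpha$ and imaginary parts are odd. Maximizing $h$ over $\nu$ gives $S-1+\mathrm{Re}\,\Sigma_1=O(\alpha^4)$, so

$$
h_c=\frac{1+\frac12\alpha^2+\frac38\alpha^4+O(\alpha^6)}{2\alpha^2+\alpha\,\mathrm{Im}\,\Sigma_1/\nu}.\tag{A4}
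$$

A first iteration gives $\Sigma_1=\frac12\alpha^2+\frac{3i}8\alpha^3+O(\alpha^4)$. Hence $\nu=1-\frac34\alpha^2+O(\alpha^4)$ and $h_c=\frac1{2\alpha^2}+\frac5{32}+O(\alpha^2)$.

A second iteration uses $\Sigma_3\simeq\frac16\alpha^2+\frac{5i}{72}\alpha^3$ and gives

$$
\frac{\Sigma_1}\nu\simeq4\alpha^2\Big(1-\frac{11}8\alpha^2\Big)
\frac{1+\alpha^2-4i\alpha^3}{8+\frac13\alpha^2-i\alpha(6-\frac{319}{72}\alpha^2)}.
$$

Its imaginary part is $\frac38\alpha^3-\frac{383}{144}\alpha^5+O(\alpha^7)$. Substitution in Eq. (A4) and in $\kappa_c^2=\nu\Omega$ gives Eq. (9). ∎

## APPENDIX B: SLOW MODES OF THE STANDING WAVE

### 1. Isolation of the slow modes

Fix $\alpha$. The linearized equations are invariant under the joint shift $x\to x+\pi/\kappa$, $\tau\to\tau+\pi/W$. For $|q|\le\kappa/2$, take the corresponding evolution map and multiply it by $e^{-i\pi q/\kappa}$. This map is compact and depends continuously in norm on $(q,A,\eta)$. Its eigenfunctions have the form (4), with eigenvalues $e^{\pi\lambda/W}$.

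At the critical point, Theorem 2 puts its spectrum strictly inside the unit circle, with one exception. At $q=0$ there is an eigenvalue $1$ of algebraic multiplicity four, from the two uniform modes and the modes $\pm\kappa_c$. For small $A$ and $\eta$, it therefore suffices to examine an arbitrarily small fixed neighborhood of $\lambda=\xi=0$.

### 2. The determinant

Dropping the exponential in Eq. (4), write $\varphi=\Theta(1+\psi_\vartheta)+\tilde\varphi$ with $\langle\tilde\varphi\rangle=0$. Here $1+\psi_\vartheta$ is the time-translation mode, and $G(1+\psi_\vartheta)=F_\vartheta$. The nonzero harmonics obey

$$
\mathcal L\tilde\varphi=-\Theta\,[\chi(\lambda,\xi)-\chi(0,0)]F_\vartheta,\tag{B1}
$$

where the arguments of $\chi$ now display its dependence on $(\lambda,\xi)$. The zero harmonic, with position amplitude $Q$, obeys

$$
\begin{aligned}
(\lambda+\alpha q^2)Q&=q^2\Theta+\langle G\tilde\varphi\rangle,\\
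(\lambda+\alpha q^2)\Theta&=-q^2Q-\alpha\langle G\tilde\varphi\rangle.
\end{aligned}
$$

Let $(r\cos y+is\sin y)\cos\vartheta$ be the critical component of $\tilde\varphi$. Eliminating the other components gives

$$
M\binom rs=\Theta\binom{f_1}{f_2},\qquad
\langle G\tilde\varphi\rangle=c_0\Theta+c_1r+c_2s.
$$

All coefficients are analytic. They are real for real arguments, by conjugation combined with $y\to-y$. The slow exponents are the zeros of

$$
E=[(\lambda+\alpha q^2)^2+q^4]D+[\bar\alpha^2q^2+\alpha\lambda]N,\tag{B2}
$$

where $D=\det M$ and

$$
N=c_0D+c_1(M_{22}f_1-M_{12}f_2)+c_2(M_{11}f_2-M_{21}f_1).
$$

Four exact properties constrain these functions.

1. By reflection, $M_{12},M_{21},f_2,c_2$ are odd in $\xi$, and the other coefficients are even.
2. By the shift $y\to y+\pi$, the coefficients $f_1,f_2,c_1,c_2$ are odd in $A$, and the others are even.
3. At $\lambda=\xi=0$, the source in Eq. (B1) vanishes and $\psi_y$ is a null vector. Thus $f_1=c_0=M_{22}=0$ there.
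4. At $A=0$, the matrix $M$ is diagonal in $e^{\pm iy}$. Its entries are one function of $(\lambda,\Gamma,\delta\pm\xi+q^2)$. This function and its derivative in the last argument vanish at the critical point.

Assign degree one to each of $\lambda,\xi^2,A^2,\eta$, and normalize the coefficient of $\lambda$ in $M$ to one. By properties 1–4, the off-diagonal entries of $M$ are $\xi$ times terms of degree at least one. The lowest-degree parts of $D$ and $N$ are

$$
\begin{aligned}
D_2&=(\lambda+d\xi^2)(\lambda+d\xi^2+2g'A^2),\\
N_3&=(\sigma_1\lambda+\sigma_2\xi^2)D_2
+A^2\big[b_1\lambda^2+\xi^2(b_2\lambda+b_3\xi^2+b_4A^2+b_5\eta)\big].
\end{aligned}\tag{B3}
$$

The same properties give the exact relations

$$
E|_{\xi=0}=O(\lambda^3),\qquad E|_{\lambda=0}=O(\xi^4).\tag{B4}
$$

### 3. Coefficients

At $\alpha=0$, Eq. (5) gives $\chi^0_{j,-n}(\delta,\xi)=-\chi^0_{jn}(-\delta,-\xi)$. The problem is therefore invariant under

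$$
(\delta,\xi)\to(-\delta,-\xi),\qquad
\psi\to-\psi(y,-\vartheta),\qquad
\varphi\to-\varphi(y,-\vartheta).
$$

This transformation reverses $\Theta$ and preserves $\langle G\tilde\varphi\rangle$. Hence $D$ is even and $N$ is odd in $\delta$. By Sec. II B, the coefficients $\sigma_1,\sigma_2,b_1,\dots,b_4$ are all $O(\alpha)$.

For the remaining coefficients, write the $j=\pm1$ part of $\tilde\varphi$ as

$$
\tfrac12\sum_\pm e^{\pm iy}(r_\pm\cos\vartheta-t_\pm\sin\vartheta),\qquad r_\pm=r\pm s.
$$

The mode $\psi_\vartheta$ has $(r_\pm,t_\pm)\simeq A(-\delta,1)$. At $\alpha=0$ and first order in $A$, Eq. (B1) becomes

$$
\begin{aligned}
(\lambda+\Gamma-\tfrac12)r_\pm+(\delta\pm\xi)t_\pm&=-\Theta A(\pm\xi-\lambda\delta),\\
(\lambda+\Gamma+\tfrac12)t_\pm-(\delta\pm\xi)r_\pm&=-\Theta A(\lambda\pm\xi\delta).
\end{aligned}
$$

Eliminate $t_\pm$ and use Eq. (12). The $A^2$ terms on the diagonal follow from property 3 and from differentiating the amplitude equation. At leading order,

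$$
M_{11}=\lambda+\xi^2+2gA^2,\qquad M_{22}=\lambda+\xi^2,\qquad M_{12}=2\delta\xi,\qquad f_2=-A\xi.
$$

The order of elimination changes $D$ and $N$ only by a common nonvanishing factor, which does not affect their normalized leading parts.

Finally, $G=2\sin2\vartheta+4\psi\cos2\vartheta+\cdots$ gives $c_1=A/2$. The only contribution to $b_5$ is $-c_1M_{12}f_2=A^2\delta\xi^2$. Thus

$$
d=1+O(\alpha),\qquad g'=g+O(\alpha),\qquad b_5=1+O(\alpha).
$$

### 4. The quartic

At $A=0$, the ratio $E/D$ is the exact dispersion function of the flat wall at wavenumber $q$. By Theorem 1(a), its quadratic part is $(1+\alpha\sigma_1)[(\lambda+\alpha q^2)^2+R^2q^4]$. At the critical point,

$$
R=1+O(\alpha^2),\qquad q^2=\tfrac12\alpha\xi^2[1+O(\alpha^2)].
$$

Insert Eqs. (B3) and (13) into Eq. (B2), and pass to the variables $(\Lambda,z)$. The degree-four part of $E$ is proportional to

$$
\big(\Lambda^2+\alpha^2z\Lambda+\tfrac14\alpha^2z^2\big)(\Lambda+z)(\Lambda+z+1)
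+\big(\Lambda+\tfrac12z\big)\big\{[2m+O(\alpha)]z+\mathcal R\big\}.\tag{B5}
$$

Here $\mathcal R$ is a combination of $\Lambda^2,\Lambda z,z^2,z$ with coefficients $O(\alpha^2)$. The displayed coefficients $\alpha^2$, $\frac14\alpha^2$ and $\frac12$ carry relative errors $O(\alpha)$. Expanding Eq. (B5), and using $\alpha^2z\le\alpha(1+\alpha^2z^2)$, gives the form (14).

It remains to control the higher degrees. By the Weierstrass preparation theorem, $E$ is a nonvanishing analytic function times a monic quartic in $\lambda$. The coefficients of this quartic are analytic in $(\xi^2,A^2,\eta)$, and their leading parts are those of Eq. (B5).

By Eq. (B4), the coefficients of $\lambda^2$ and $\lambda$ are divisible by $\xi^2$, and the constant term is divisible by $\xi^4$. Also, $\eta/A^2$ is bounded at fixed $\alpha$. The corrections to $P_3,P_2,P_1,P_0$ are therefore at most $C_\alpha(A^2+\xi^2)$ times

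$$
1+z,\qquad z(1+z),\qquad z(1+z)^2,\qquad z^2(1+z)^2,
$$

respectively. Choose the neighborhood in Appendix B 1, and then $\varepsilon_0$, so that $C_\alpha(A^2+\xi^2)\le\alpha^3$. The corrections are then absorbed in the error terms of Eq. (14). ∎
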